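# Coassociative Blow-Downs with Torus Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galt conjectured that if two coassociative 4-folds meet transversely in a locally removable circle, then their resolution can be deformed until it acquires a Lawson–Osserman singularity. We prove that this blow-down occurs for the Harvey–Lawson configuration in $\mathbb R^7$ which motivated the conjecture, and for a pair of compact coassociatives in a complete torsion-free $G_2$-manifold. We construct the entire deformation by solving a degenerate Dirichlet problem on slit planar domains. The resulting coassociatives are singular exactly at the reflex corners of the domain, and each singularity is modelled on the Lawson–Osserman cone.

## 1. Introduction

Coassociative 4-folds form one of the calibrated geometries of Harvey and Lawson [HL82]. Compact ones have smooth moduli spaces [M98], and a basic problem is to describe how these moduli spaces end. Two kinds of end have been studied by gluing. The first consists of coassociatives with an isolated conical singularity, such as the Lawson–Osserman cone $C_{LO}$ [LO77]. These were smoothed by Lotay [L09]. The second consists of two coassociatives $X_\pm$ crossing along a circle $Z$. Lotay and Kapouleas [LK17] resolved such a crossing between a Harvey–Lawson coassociative and a 4-plane, and Galt [G24] announced a resolution for compact pairs.

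Galt, building on ideas of Donaldson, proposed that the second kind of end leads to the first. Call $Z$ *locally removable* if $X_\pm$ can be moved through coassociatives so that $Z$ shrinks to a point, sweeping out a disc in each and staying transverse until the last moment. The conjecture of [G24, §3] concerns compact simply-connected $X_\pm$ in a torsion-free $G_2$-manifold, with $Z$ locally removable. It says that their resolution deforms to a coassociative with a Lawson–Osserman singularity. Gluing only reaches a neighbourhood of either end, and to our knowledge no family joining the two was known in any example.

### 1.1. Main results

A *blow-down family* for $X_\pm$ is a continuous family $(X_\tau)_{\tau\in[0,1]}$ of coassociative integral cycles with the following properties.

1. $X_0=X_++X_-$.
2. For $0<\tau<1$, $X_\tau$ is smooth and embedded, varies continuously in $C^\infty_{\rm loc}$, and is diffeomorphic to a generalized connected sum $X_+\#_ZX_-$.
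3. $X_1$ has exactly one singular point, which is a conical singularity modelled on $C_{LO}$.

Our first theorem treats the example behind the conjecture. Let $M^+_c$ be the Harvey–Lawson smoothing of $C_{LO}$. For $s>(c/16)^{1/5}$ it meets a 4-plane $H_s$ in a locally removable circle [G24, §2.3].

**Theorem 1.1.** *For all $c>0$ and $s>(c/16)^{1/5}$, the pair $M_c^+,H_s$ admits a blow-down family. Every member has tangent cone $C_{LO}+H_0$ at infinity. The 2-sphere formed by the two removal discs shrinks to the singular point of $X_1$.*

The second theorem concerns compact coassociatives. It applies to every resolution, however it is constructed.

**Theorem 1.2.** *There are a complete Calabi–Yau 3-fold $W$, a number $\ell>0$, and smooth compact coassociatives $X_\pm\subset(\mathbb R/\ell\mathbb Z)\times W$, meeting transversely in one locally removable circle, which admit a blow-down family. Moreover, every smooth compact connected coassociative sufficiently close to $X_++X_-$ as a current deforms to a coassociative with exactly one singular point, modelled on $C_{LO}$.*

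Both rest on a general construction, whose terms are defined in §2.1 and §2.2.

**Theorem 1.3.** *Let $W$ be a Calabi–Yau 3-fold with a 2-torus action as in §2.1, and let $D$ be a bounded admissible domain. The Dirichlet problem on $D$ has a unique solution. Its graph closes up to a compact coassociative $X_D\subset(\mathbb R/\ell(D)\mathbb Z)\times W$. This is smooth and embedded except for one Lawson–Osserman point at each reflex corner of $D$.*

In these terms, resolving the crossing means opening a gap in a slit. The blow-down happens when the gap reaches a vertex and leaves a reflex corner.

We do not prove the conjecture in full, since our method needs torus symmetry. Neither example meets all of its hypotheses literally. In Theorem 1.1 the coassociatives are simply-connected but non-compact. In Theorem 1.2 they are compact, but $X_+$ is not simply-connected.

Torus reduction in $G_2$ geometry is due to Madsen and Swann [MS12, MS19]. The ODE for invariant cones was derived by Lotay [L07]. Beard [B26] recently wrote down the invariant equations in flat space and raised the questions of existence and uniqueness. Solving a nondegenerate problem and passing to a singular limit follows Joyce's work on $U(1)$-invariant special Lagrangians [J05]. The use of slit domains was suggested by holomorphic curves in Heegaard Floer theory [Li06].

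## 2. The Construction

In §2.1 we reduce the coassociative condition to a scalar equation, which we solve in §2.2. In §2.3 we prove a uniqueness theorem for $C_{LO}$, and in §2.4 we use it to determine the singularities. Uniqueness and limits of solutions are treated in §2.5.

### 2.1. Torus-invariant coassociative submanifolds

Let $(W,\omega,\Omega)$ be a complete connected Calabi–Yau 3-fold. Give $Y=\mathbb R\times W$ or $(\mathbb R/\ell\mathbb Z)\times W$ the torsion-free $G_2$-structure
$$\varphi=dt\wedge\omega+\operatorname{Re}\Omega,\qquad *\varphi=\tfrac12\omega^2-dt\wedge\operatorname{Im}\Omega .$$
Suppose that $\mathbb T=\mathbb R^2/2\pi\mathbb Z^2$ acts effectively on $W$ with generators $\xi_1,\xi_2$, preserving $\omega$ and $\Omega$. Suppose there are invariant functions $\mu=(\mu_1,\mu_2)$ and $w=u+iv$ with
$$d\mu_j=-\iota_{\xi_j}\omega,\qquad dw=-\Omega(\xi_1,\xi_2,\cdot),$$
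and that $(\mu,w)$ is proper. By [MS19], stabilizers are connected and $W/\mathbb T\to\mathbb R^2\times\mathbb C$ is a local homeomorphism, hence here a homeomorphism. The locus $\mathcal N$ of non-free orbits maps to a trivalent graph with straight edges.

We assume this graph is $\Delta_0\times\{0\}\cup\Delta_1\times\{i\}$, with each $\Delta_j$ finite. Near a vertex we measure angles so that the three legs meet at $2\pi/3$. Replacing $w$ by $i-w$ exchanges the two levels, so we prove local statements only at $v=0$.

The basic example is $\mathbb C^3$, with $w=z_1z_2z_3$ and $\mu_j=\frac12(|z_j|^2-|z_3|^2)$. Here $\Delta_1$ is empty, and $\Delta_0$ consists of the images $L_1,L_2,L_3$ of the coordinate axes.

Off $\mathcal N$, let $G=(\langle\xi_j,\xi_k\rangle)$, let $\theta_j$ be the metric connection forms, and put $\alpha_j=\sum_k(G^{-1})_{jk}d\mu_k$. As in the generalized Gibbons–Hawking ansatz [Z04],
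$$\Omega=(\alpha_1+i\theta_1)\wedge(\alpha_2+i\theta_2)\wedge dw,\qquad\omega\equiv\textstyle\sum d\mu_j\wedge\theta_j \mod du\wedge dv.$$
Hence on $\{u=0\}$,
$$\varphi=(dt\wedge d\mu_1-\alpha_2\wedge dv)\wedge\theta_1+(dt\wedge d\mu_2+\alpha_1\wedge dv)\wedge\theta_2.\tag{2.1}$$

Put $A(\mu,v)=G/\det G$. Functions $t(\mu),v(\mu)$ define an invariant 4-fold in $\{u=0\}$, which we call their graph. By (2.1), it is coassociative exactly when $dt=*(A\nabla v)$. Such a $t$ exists locally exactly when
$$\operatorname{div}\big(A(\mu,v)\nabla v\big)=0.\tag{2.2}$$
Restricting $*\varphi$ shows that the volume of the graph is
$$4\pi^2\int(d\mu_1\wedge d\mu_2+dv\wedge dt),\qquad dv\wedge dt=A(\nabla v,\nabla v)\,d\mu.\tag{2.3}$$

The forms $\alpha_j$ are closed on the fibres of $w$. So $G^{-1}$ is a Hessian in $\mu$, and its cofactor matrix $A$ is divergence-free for fixed $v$. This gives the non-divergence form of (2.2),
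$$A\cdot\nabla^2v+\partial_vA(\nabla v,\nabla v)=0.\tag{2.4}$$
It also gives, for any function $f$, the identity
$$f(v)A^{jk}\partial_jv=\partial_j\int^{v(\mu)}f(\nu)A^{jk}(\mu,\nu)\,d\nu .\tag{2.5}$$

The equation degenerates along the graph in the following way.

**Lemma 2.1.** *Let $\mu$ be bounded, $\nu>0$ small, and $A=A(\mu,\nu)$. Near an edge, use affine coordinates $(x,y)$ with $y=0$ on the edge.*

*(a) $c\le A\le C/(\operatorname{dist}(\mu,\Delta_0)+\nu)$.*

*(b) Near an interior point of an edge, $A^{yy}\approx1$, $|A^{xy}|\lesssim1$ and $A^{xx}\approx(|y|+\nu)^{-1}$. The $\nu$-derivatives of these entries are $O(|y|^{-1/2})$, $O(|y|^{-1})$ and $O(|y|^{-2})$ respectively.*

*(c) Put a vertex at the origin, with $x>0$ along a leg. If $x$, $|y|/x$ and $\nu x^{-3/2}$ are small, then $xA^{yy}\approx1$, $x|A^{xy}|\lesssim1$ and $xA^{xx}\approx(|y|/x+\nu x^{-3/2})^{-1}$.*

*(d) At a vertex, as $\nu+|\mu|\nu^{-2/3}\to0$, we have $\nu^{2/3}A\to A_0$ and $\nu^{5/3}\partial_\nu A\to-\frac23A_0$, where $A_0$ is a positive multiple of the identity.*

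*Proof.* Let $\xi$ generate the stabilizer along the edge, let $\xi'$ be a complementary generator, and let $\rho$ be the distance to the zero set of $\xi$. Invariant smooth functions have no linear terms normal to this set. So $|\xi|^2\approx\rho^2$, while $\langle\xi,\xi'\rangle$, $w$ and the displacement of $\mu$ are $O(\rho^2)$. The least eigenvalue of $G$ is comparable to $\operatorname{dist}(\cdot,\mathcal N)^2$, which gives (a).

Choose holomorphic coordinates linearizing the action, with the edge along the $z_1$-axis. Then $|w|\approx|z_1z_2z_3|$, $|\xi'|\approx|z_1|$ and $y=c(|z_2|^2-|z_3|^2)+o(\rho^2)$. Hence $\rho^2\approx|y|+|w|/|z_1|$. In (b) we have $|z_1|\approx1$, and in (c) we have $|z_1|^2\approx x$. This gives the bounds on $A$.

The derivative bounds follow because $\partial_\nu$ is represented by a vector of length $|dw|^{-1}\approx\rho^{-1}$, and because $1/A^{yy}=|\xi'|^2-\langle\xi,\xi'\rangle^2/|\xi|^2$ has bounded gradient.

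Finally, rescalings of $W$ at a fixed point converge smoothly to $\mathbb C^3$. There (d) follows from homogeneity and permutation symmetry. ∎

### 2.2. The Dirichlet problem

**Definition 2.2.** A domain $D\subset\mathbb R^2$ is *admissible* if it is of one of two types.

- **Bounded type.** $D=P\setminus K$ is an annulus. Here $P$ is an open convex polygon with $\partial P\subset\Delta_0$, and $K\subset P$ is a continuum whose boundary is a finite union of segments in $\Delta_1$. The boundary values are $0$ outside $P$ and $1$ on $K$.
- **Flat type.** $W=\mathbb C^3$, $D$ is simply-connected, and $\partial D$ is a finite union of segments and rays in $\Delta_0$. The boundary value is $0$.

We also require that, at each vertex on its boundary, $D$ consist of sectors of angle $2\pi/3$ (*simple corners*) or $4\pi/3$ (*reflex corners*).

A *solution on $D$* is a continuous function $v$ on $\mathbb R^2$ which equals the boundary values outside $D$. In $D$ it must be a smooth solution of (2.2), with $0<v<1$ in the bounded type and $v>0$ in the flat type. It must also satisfy

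**(I)** the map $(t,v)$ covers almost every point at most once.

In the bounded type, $t$ takes values in $\mathbb R/\ell(D)\mathbb Z$, where $\ell(D)=\int_DA(\nabla v,\nabla v)$ is the period of $dt$. We write $X_D$ for the closure of the graph. It is defined up to translation in $t$.

Let $\chi$ be a test function whose support meets $\partial D$ only where the boundary value is a given constant $v_0$. Testing (2.2) with $\chi$ times a truncation of $v-v_0$, and using (2.5), gives
$$\int_D\chi\,A(\nabla v,\nabla v)=\int_D\nabla^2\chi\cdot\int_{v_0}^v(\nu-v_0)A(\mu,\nu)\,d\nu .\tag{2.6}$$
By Lemma 2.1(a), the inner integral is locally $O(1+|\log\operatorname{dist}(\mu,\Delta_0\cup\Delta_1)|)$. So the right side is bounded, and it is continuous under uniform convergence of $v$.

**Lemma 2.3.** *Let $v_n$ be locally uniformly bounded solutions of (2.2) on domains $D_n$, extended continuously by their boundary values. Suppose that, on each bounded set and for large $n$, these values are constants tending to $0$ or $1$, the two kinds of boundary stay a definite distance apart, and the complementary components have diameters bounded below.*

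*Then a subsequence converges locally uniformly to some $v$. Let $U$ be a connected open set whose compact subsets eventually lie in $D_n$. On $U$, either $v$ is identically a boundary value, or it omits the boundary values and the convergence is smooth.*

*Proof.* By (2.6) and $A\ge c$, the $v_n$ are bounded in $H^1_{\rm loc}$. By the maximum principle, the oscillation of $v_n$ on a small disc equals its oscillation on the boundary circle. The Courant–Lebesgue lemma then gives equicontinuity.

It remains to show that $\{v=0\}\cap U$ is open. Suppose not. Then there are small concentric discs $B_{r_0}\subset B_{2r_0}\Subset U$ on which $v_n<\frac12$, such that $B_{r_0}$ contains both a zero of $v$ and a point $p$ with $v(p)>0$.

Put $\lambda(r)=\max_{B_r}\log(1/v_n)$, and let $r_0\le r<r'\le2r_0$. Testing (2.2) with $\chi^2/v_n$ and using Lemma 2.1(a) gives
$$\int_{B_{(r+r')/2}}|\nabla\log v_n|^2\le\frac{C}{(r'-r)^2}\int_{B_{r'}}\frac{d\mu}{\operatorname{dist}(\mu,\Delta_0)+e^{-\lambda(r')}}\le\frac{C\lambda(r')}{(r'-r)^2}.$$
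Choose a circle between radii $r$ and $(r+r')/2$ on which $\log v_n$ has controlled oscillation, and apply the maximum principle. This gives
$$\lambda(r)\le\log(1/v_n(p))+C(r'-r)^{-3/2}\lambda(r')^{1/2}\le\tfrac12\lambda(r')+C(r'-r)^{-3}.$$
Iterating over radii whose gaps decrease geometrically bounds $\lambda(r_0)$ independently of $n$. This contradicts the presence of a zero of $v$. ∎

**Proposition 2.4.** *Every bounded admissible domain carries a solution.*

*Proof.* With boundary values $\varepsilon$ and $1-\varepsilon$ the problem is uniformly elliptic, and Schauder's fixed point theorem gives an $H^1$ solution. It is continuous up to the boundary because the boundary components are continua. Let $\varepsilon\to0$ and apply Lemma 2.3. The limit attains the boundary values $0$ and $1$, so it is non-constant.

By the maximum principle, each regular level set of $v$ is a single closed curve. Along it $t$ increases strictly through one period. This proves (I). ∎

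### 2.3. The Lawson–Osserman cone

In $\mathbb R\times\mathbb C^3$ write $r_j=|z_j|$ and $a_j=r_j^2$, so that $v=r_1r_2r_3$ on $\{u=0,\ v\ge0\}$. Put $\eta_1=dt\wedge dr_1-dr_2\wedge dr_3$, and define $\eta_2,\eta_3$ cyclically. By (2.1), the coassociative condition is $r_1\eta_1=r_2\eta_2=r_3\eta_3$. It is satisfied by the surfaces
$$t=\varrho\cos\vartheta,\quad r_1=\varrho\sin\vartheta,\quad r_2=\rho\cos\tfrac\vartheta2,\quad r_3=\rho\sin\tfrac\vartheta2,\qquad0\le\vartheta\le\pi,\tag{2.7}$$
on which $\varrho^{1/2}(4\varrho^2-5\rho^2)$ is constant. The constants $\pm\sqrt c$ give the Harvey–Lawson coassociatives $M_c^\pm$, and the constant $0$ gives $C_{LO}$.

The plane $\Pi_1=\{t=z_1=0\}$ projects onto the simple sector between $L_2$ and $L_3$, where $a_1$ is the least of the $a_j$. Define $\Pi_2,\Pi_3$ similarly. The cone $C_{LO}$ projects onto the complementary reflex sector $S$, which contains $L_1$.

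The link of an invariant cone is tangent to the following vector field on the unit sphere (compare [L07, §6.2]):
$$t'=-3v,\qquad r_1'=t\,r_2r_3+r_1(a_2-a_3)\quad\text{and cyclically.}\tag{2.8}$$
The set $\mathbb R\times\mathcal N$ is three-dimensional, so it carries no mass. Off this set, the link of an invariant coassociative cycle descends to an integral 1-cycle tangent to a nowhere-zero vector field. Such a cone is therefore a sum of cones over complete orbits of (2.8), with positive integer multiplicities.

**Theorem 2.5.** *Let $C\ne0$ be an invariant coassociative cone and integral cycle in $\{u=0,\ 0\le v\lesssim|\mu|^{3/2}\}$, on which $\mu$ covers almost every point at most once. If $\mu(C)$ lies in the closed sector $\mu(\Pi_1)$, then $C=\Pi_1$. If $\mu(C)\subset\overline S$, then $C$ is one of $C_{LO}$, $\Pi_2$, $\Pi_3$, $\Pi_2+\Pi_3$.*

*Proof.* **Step 1: the shape of an orbit.** Let $\gamma$ be an orbit in the link, and put $E=a_1a_2+a_2a_3+a_3a_1$. Then $v'=tE$ and $|\mu'|\lesssim E$. If $\gamma$ meets $\{v=0\}$, then $t=0$ there, and $\gamma$ is the link of some $\Pi_j$.

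Otherwise $v>0$, so $t$ decreases and $v\to0$ at both ends. Since $v'=tE$, the function $t$ goes from a positive limit to a negative one. Then $E$ is integrable, and $\mu$ converges with $|\mu-\mu(\pm\infty)|\lesssim v$. As $v\lesssim|\mu|^{3/2}$, these limits are non-zero. So $\gamma$ joins two rest points lying over legs.

Direct calculation from (2.8) gives
$$\sum_{\rm cyc}a_1'(a_2-a_3)=2\sum_{\rm cyc}a_1(a_2-a_3)^2>0,\qquad r_1''=(a_2+a_3-3E)\,r_1 .$$
The first identity says that $\mu$ rotates strictly monotonically. The second, with its cyclic analogues, gives
$$(r_1'r_2-r_1r_2')'=(a_2-a_1)r_1r_2.$$
The left side integrates to zero, so $a_2-a_1$ changes sign. By symmetry, $\gamma$ cannot stay in any simple sector. This proves the first assertion, and shows that in the second case $\gamma$ sweeps out all of $S$.

The rest point $(t_0,0,r,0)$ with $t_0>0$ has eigenvalues $0,\pm r$. Its unstable direction is $r_3/r_1=t_0/(1+r)<1$. Orbits therefore leave $L_2$ towards $L_1$, and $\gamma$ runs from $L_2$ to $L_3$. We must show that it is the link of $C_{LO}$.

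**Step 2: new variables.** Put
$$\Sigma=\frac v{a_2}+\frac v{a_3},\quad\sigma=\frac{a_2-a_3}{a_2+a_3},\quad h=\frac v{a_1\Sigma},\quad\beta=\frac t\Sigma-\frac\sigma2,\quad e=1-5h.$$
After dividing the vector field by $\Sigma^2$, the system (2.8) becomes
$$\begin{aligned}\dot\sigma&=-(1-\sigma^2)(\tfrac12-h+\sigma\beta),\\ \dot h&=h\,[\sigma e+\beta(1+\sigma^2-2h)],\\ \dot\beta&=\tfrac14e+\sigma\beta(1-3h)+\beta^2(\sigma^2-h).\end{aligned}$$
The link of $C_{LO}$ is $e=\beta=0$. The orbit $\gamma$ starts at
$$\sigma=1,\qquad h=h_0=\frac{1-r}{1+r},\qquad\beta=-\frac{e}{2(1-h_0)}.$$
It crosses $\sigma=0$ exactly once, and it satisfies $2h<1+\sigma$ while $\sigma\ge0$. If $h_0=\frac15$, it is the link of $C_{LO}$, by uniqueness of the unstable orbit.

Suppose $h_0\ne\frac15$. We claim that $e\beta<0$ when $\sigma=0$. This will finish the proof. Indeed, reversing time and $t$ and exchanging $r_2,r_3$ preserves (2.8) and changes the signs of $\sigma$ and $\beta$. It takes $\gamma$ to another such orbit, for which the claim gives the opposite inequality.

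**Step 3: a barrier.** The ratio $m=-\beta/e$ starts at $1/(2(1-h_0))$ and satisfies
$$\dot m=-\tfrac14+(1+2h)\sigma m-(\sigma^2+4h-5h^2)m^2 .$$
While $m\ge0$, we have $\frac{d}{d\tau}\log|e|\ge-5h$ whenever $|e|$ is small, where $\tau$ is the new time. So $e$ keeps its sign.

Put $g=1-2h$ and $\Psi=Nm-\sigma$, where
$$N=g+\sigma\ \text{ if }h_0>\tfrac15,\qquad N=2(g+h\sigma^2)\ \text{ if }h_0<\tfrac15 .$$
In both cases $N>0$ while $\sigma\geq0$. Write $\dot\Psi=\kappa\Psi+Q$, where $Q$ is the value of $\dot\Psi$ at $m=\sigma/N$. Substitution gives, in the two cases respectively,
$$NQ=(1-\sigma)\big[\tfrac14(1-\sigma)g^2+\sigma(\sigma-g)(h+\sigma)\big],$$
$$N^2Q=6h\sigma^2(1-\sigma^2)\big[3hg+\sigma^2(1-5h+3h^2)\big].$$

We check that $Q>0$ for $0<\sigma<1$. In the second case this is clear, because $h<\frac15$. In the first case $g<\frac35$, and it is clear if $\sigma\ge g$. Otherwise write $\sigma=gk$ with $0<k<1$. The bracket is then $g^2/4$ times
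$$1-gk-4k(1-k)\big(\tfrac{1-g}2+gk\big),$$
which is affine in $g$. At $g=0$ it equals $1-2k(1-k)>0$. At $g=\frac35$ it is one fifth of
$$12k^3-8k^2-7k+5=(k-0.7)^2(12k+8.8)+0.688-0.56k>0.$$

At the initial rest point, $\Psi\to0$ and $\kappa\to-2h_0(1+h_0)/(1-h_0)<0$. Variation of constants from time $-\infty$ therefore gives $\Psi>0$ as long as $m\ge0$ and $\sigma\ge0$. Thus $m>\sigma/N$ up to and including the time when $\sigma=0$. This proves the claim. ∎

### 2.4. Regularity along the boundary

We first bound the growth of a solution near $\partial D$.

**Lemma 2.6.** *Let $v$ be a solution on an admissible domain.*

*(i) Near a boundary point in an open edge, $v\ge c|y|$ on $D$.*

*(ii) Near a corner, $v\lesssim|\mu|^{3/2}$.*

*(iii) At a reflex corner, $v$ is not $o(|\mu|^{3/2})$.*

*Proof.* (i) Suppose that $D$ contains the side $y>0$. On the rectangle $|x|\le\delta$, $0\le y\le\delta'$, with $\delta'\ll\delta$, let
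$$b=\varepsilon y(\tfrac12\delta^2-x^2+y^{1/4}).$$
By Lemma 2.1(b), for every small $\nu>0$,
$$A\cdot\nabla^2b+\partial_\nu A(\nabla b,\nabla b)\ge c\varepsilon y^{-3/4}-C\varepsilon y^{-1/2}>0 .$$
For small $\varepsilon$ we have $b\le v$ on the boundary of the rectangle. A positive maximum of $b-v$ would contradict (2.4).

(ii) Let $\vartheta$ be the angle from the bisector of the corner, and put $\phi=|\mu|^{1/2}\cos(2\vartheta/3)$. On the closed sector, $\phi\approx|\mu|^{1/2}$ and $\Delta\phi\le-c|\mu|^{-3/2}$.

Put $f=v^{1/3}$. Choose a small disc about the vertex, and then $\Lambda$ so large that $f\le\Lambda\phi$ on the bounding arc. At a positive maximum of $f-\Lambda\phi$, both $v$ and $|\mu|v^{-2/3}$ are small. There Lemma 2.1(d) turns (2.4) into
$$(A_0+o(1))\cdot\nabla^2f=o(1)|\nabla f|^2/f .$$
The left side is at most $-c\Lambda|\mu|^{-3/2}$, while the right side is $o(1)\Lambda|\mu|^{-3/2}$. This is impossible, so $f\le\Lambda\phi$.

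(iii) Suppose that $v=o(|\mu|^{3/2})$. Take $x>0$ along the middle leg, which lies in $D$. Put $\eta=y/x$ and $\psi=x^{-1/4}\Theta(\eta)$. For small $|\eta|$ and $\nu\le\varepsilon x^{3/2}$, Lemma 2.1(c) gives
$$x^{13/4}A\cdot\nabla^2\psi=k_0\Theta+k_1\Theta'+k_2\Theta'',\qquad k_0\ge\frac c{|\eta|+\varepsilon},\quad|k_1|\le C,\quad c\le k_2\le C .$$

Fix a small $\eta_0<c/C$, and let $\eta_1\ll\eta_0$. If $\varepsilon\le\eta_1$ is small enough, there is an even convex function $\phi$ with
$$\phi(0)=0,\qquad\phi'=1\ \text{ for }\eta\ge\eta_1,\qquad\phi''\le\eta_1/(|\eta|+\varepsilon).$$
Take $\Theta=(\eta_0-\phi)_+^2$. Where $|\eta|\ge\eta_1$, the term $k_2\Theta''$ dominates $k_1\Theta'$. Where $|\eta|\le\eta_1$, the term $k_0\Theta$ dominates the negative parts of the other two. Hence $A\cdot\nabla^2\psi\ge0$.

Let $\Phi$ be smooth, convex and non-zero, vanishing below a large constant and linear at infinity. Then $\Phi(\psi)$ is supported where $v\le\varepsilon x^{3/2}$. We have $A\cdot\nabla^2\Phi(\psi)\ge0$, with strict inequality on an open set.

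By (2.5), $\mathcal A=\int_0^vA\,d\nu$ satisfies $\partial_j\partial_k\mathcal A^{jk}=0$ in $D$. Test this against $\Phi(\psi)$, cut off at $x\approx R$. By Lemma 2.1(a),
$$\int_{|\mu|\lesssim R}|\mathcal A|\lesssim R^{5/2}|\log R|,\tag{2.9}$$
so the cut-off error is $O(R^{1/4}|\log R|)$. Letting $R\to0$ gives $\int\mathcal A\cdot\nabla^2\Phi(\psi)=0$, a contradiction. ∎

We use two known regularity theorems. By Allard [A72], a minimal cycle is smooth at any point with a multiplicity-one tangent plane, and convergence to it is smooth there. By Lotay [L12, Theorem 1.1], a coassociative cycle has a conical singularity at any point with a multiplicity-one Jacobi integrable tangent cone that is smooth away from its apex. The cone $C_{LO}$ is stable [L12, Theorem 1.2], hence Jacobi integrable.

**Theorem 2.7.** *For any solution on an admissible domain, $X_D$ is a coassociative integral cycle, compact over bounded subsets of the $\mu$-plane. It is smooth and embedded except for one conical point, modelled on $C_{LO}$, at each reflex corner.*

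*The function $t$ is injective on the non-free orbits of $X_D$ in each level. Over an open edge, $X_D$ meets the complex surfaces in $\{t=\mathrm{const},\ w=\mathrm{const}\}$ transversely along these orbits.*

*Proof.* **The cycle.** The graph is closed in the complement of $\mathbb R\times\mathcal N$. Points within distance $\rho$ of $\mathcal N$ satisfy $\operatorname{dist}(\mu,\Delta_j)+|v-j|\lesssim\rho^2$ for $j=0$ or $1$. By (2.3) and (I), this part of the graph has volume $O(\rho^2)$ locally. Cutting off at distance $\rho$ shows that $\partial X_D=0$.

The same holds for each *sheet*, meaning the part over one component of $D\cap B$ for a small disc $B$. By (2.3) and (2.6), the volume over a bounded set is finite. The monotonicity formula then gives compactness.

Both Jacobians in (2.3) are non-negative. So the bounds on how often $\mu$ and $(t,v)$ cover a point pass to tangent cones.

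**Edges.** Let $q\in X_D$ lie over a boundary point in an open edge. Tangent cones at $q$ are invariant under the stabilizer circle and under translation along the orbit. In the limiting coordinates, put $\eta=t+ix$ and $\zeta^2=2(y+iv)$. The analogue of (2.8) is
$$\eta'=i\zeta^2,\qquad\zeta'=i\bar\zeta\eta .$$
The quantity $J=\operatorname{Re}(\zeta^2\bar\eta)$ is conserved, and $(\arg\zeta)'=J/|\zeta|^2$. An orbit that stays in $\{v\ge0\}$ therefore has $J=0$. It is the link of a plane
$$P_\alpha=\{\arg\zeta^2=\alpha,\ \eta\in ie^{i\alpha}\mathbb R\},\qquad0\le\alpha\le\pi .$$

Lemma 2.6(i) excludes the complex planes $P_0$ and $P_\pi$. Each remaining $P_\alpha$ covers the half-plane $\{v>0\}$ once under $(t,v)$. By (I), the tangent cone is a single $P_\alpha$ with multiplicity one. So $X_D$ is smooth at $q$, and it is transverse to $P_0$ and $P_\pi$.

Moreover $dt\ne0$ along the boundary of $X_D/\mathbb T$ at $q$, with sign fixed by the orientation. Hence $(t,v)$ covers a half-neighbourhood of $(t(q),0)$. By (I), $t$ is injective on these orbits.

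**Corners.** Consider the sheet at a corner. By Lemma 2.6(ii), Theorem 2.5 applies to its tangent cones at any point over the vertex. Each cone listed there meets $\{\mu=0\}$ only at its apex. So the points of the sheet over the vertex are isolated. They also form a nested intersection of compact connected sets. Hence there is just one, say $q$, and $|\mu|\approx\operatorname{dist}(\cdot,q)^2$ on the sheet.

At a simple corner the tangent cone is a plane of multiplicity one, so the sheet is smooth. At a reflex corner, Lemma 2.6(iii) provides a tangent cone not contained in $\{v=0\}$. This must be $C_{LO}$, and Lotay's theorem applies.

Finally, $t$ passes monotonically through $t(q)$ along the two boundary arcs of the sheet. Injectivity over the edges thus extends to the fixed points. In particular, different sheets at a vertex are disjoint. ∎

### 2.5. Uniqueness and limits

Let $v,v'$ be solutions on admissible domains $D\supset D'$. In the bounded type assume that $P=P'$, and in the flat type that $D=D'$. Put $f=(v-v')_+$, which vanishes on $\partial D'$. Define the non-negative matrix
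$$N=\mathbf 1_{\{v>v'\}}\int_{v'}^vA(\mu,\nu)\,d\nu ,$$
which is locally integrable by Lemma 2.1(a). We need a Kato inequality that holds across the boundary.

**Lemma 2.8.** *The distribution $\partial_j\partial_kN^{jk}$ is a non-negative measure on $\mathbb R^2$. The same holds locally when $N$ is restricted to one sheet. If the measure vanishes for the sheet at a simple corner, then $v\le v'$ near that corner.*

*Proof.* In $D'$, put $\mathbf b=A(\mu,v)\nabla v-A(\mu,v')\nabla v'$. This is divergence-free, and $\operatorname{div}N=\mathbf 1_{\{v>v'\}}\mathbf b$ by (2.5). Where $f>0$ we have $\mathbf b\cdot\nabla f\ge-Cf^2$ locally. Hence $\operatorname{div}(\min(f/\delta,1)\,\mathbf b)\ge-C\delta$, and we let $\delta\to0$.

Next let $\psi\ge0$ be supported near a boundary point which is neither a vertex nor the tip of a slit. On the side $y>0$, test with $\psi\min(1,k(y-\delta)_+)$. The kink at $y=\delta+1/k$ has a favourable sign. The other new terms involve only $N^{yy}$ and $N^{xy}$, which are $O(f)$ by Lemma 2.1(b). They disappear when $\delta\to0$ and then $k\to\infty$.

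It remains to remove finitely many points. At a vertex, cut off at radius $R$. Lemma 2.6(ii) gives the bound (2.9) for $N$, so the error is $O(R^{1/2}|\log R|)$.

Over a tip $\mu_0$, the coassociatives are real-analytic. The Łojasiewicz inequality gives $f\lesssim|\mu-\mu_0|^\alpha$ for some $\alpha>0$. Cut off on the box $|x|\le R$, $|y|\le R^{1+\alpha/2}$. By Lemma 2.1(b), the error is $O(R^{\alpha/2}|\log R|)$.

For the last assertion, choose an affine function $\lambda$ which is positive on the sector only near its vertex. Testing with $\lambda_+^3$ gives $\int\lambda_+N(\nabla\lambda,\nabla\lambda)=0$. ∎

**Proposition 2.9.** *On a bounded admissible domain the solution is unique. If $K\subsetneq K'$, then $v\le v'$ and $\ell(D)<\ell(D')$.*

*Proof.* For $K\subset K'$, the measure $\partial_j\partial_kN^{jk}$ has compact support and total mass zero, so it vanishes. Testing with $|\mu|^2$ gives $N=0$. Hence $v\le v'$, and uniqueness follows.

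Near $\partial P$ we may exchange the roles of $v$ and $v'$ in Lemma 2.8. The resulting measure on $\partial P$ has mass $\ell(D')-\ell(D)$. If this is zero, then $v=v'$ near a corner of $P$. By analyticity $v=v'$ on $D'$, so $K=K'$. ∎

Proposition 2.4, Theorem 2.7 and Proposition 2.9 prove Theorem 1.3.

**Lemma 2.10.** *Let $v_n\to v$ be solutions as in Lemma 2.3. Suppose $D_n$ converges to an open set $D$ and agrees with it up to a null set. Suppose that on each component of $D$, either $v$ is a solution, or $v$ is a boundary value and the graph is a complex surface. Keep $t$ bounded at a base point.*

*Then a subsequence of $X_{D_n}$ converges to the sum of the closures of the graphs over these components, each translated in $t$. Suppose there are two components, and that $D_n\cap B$ is eventually connected for every small disc $B$ about a common boundary point $p$. Then the two pieces meet over $p$.*

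*Proof.* By (2.3) and (2.6), the volumes over bounded sets converge to those of the limiting graphs. Connected pieces of bounded volume have bounded diameter by monotonicity, so $t$ is locally bounded. A subsequence converges smoothly over compact subsets of $D$, and this accounts for all the volume.

For the last assertion, the part of $X_{D_n}$ over $B$ is connected. Its Hausdorff limit is connected and meets both pieces. Now shrink $B$. ∎

## 3. Implications

We now open a gap in a slit and follow the resulting coassociatives, first in $\mathbb R^7$ and then in a compact example.

### 3.1. The Harvey–Lawson coassociatives

On the interior of the surfaces (2.7), $\partial_t$ is nowhere tangent, so $\mu$ has positive Jacobian. Following the boundary and using the argument principle gives the following descriptions.

- $M^+_c$ is the graph of a solution $v^+$ on $D^+=S\setminus I$, where $I\subset L_1$ is a segment starting at the origin.
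- $M^-_{c'}$ is the graph of a function $v^-$ on the plane minus a ray in $L_2$ and a ray in $L_3$. These rays recede to infinity as $c'\to\infty$.
- $C_{LO}$ is the graph of a locally Lipschitz function $v_{LO}$ on $S$, homogeneous of degree $\frac32$.

Extend all three functions by zero. In (2.7), $\varrho$ and $\rho$ are functions of $(r_1,r_2,r_3)$, so the three graphs are disjoint in $(\mu,v)$-space. Hence $v^+\le v_{LO}\le v^-$. The conical ends approach $C_{LO}$ at rate $-\frac32$, which gives
$$v^--v^+=O(|\mu|^{1/4}).\tag{3.1}$$
On the simple sector $\mu(\Pi_1)$ we have $v^-=O(|\mu|^{-1})$.

The plane $H_s=\{t=s,\ z_1=0\}$ meets $M_c^+$ in the circle $Z$ over a point $p\in L_2$. For $0<\tau\le1$, let $D_\tau$ be the complement of
$$I\ \cup\ L_3\ \cup\ [0,(1-\tau)p]\ \cup\ [p,\infty),$$
where the last two pieces lie in $L_2$. For $\tau<1$ this domain has three simple corners. The domain $D_1$ has one simple corner and one reflex corner. Fix $c'$ so large that the two rays of $M^-_{c'}$ lie in $\partial D_\tau$ for all $\tau$.

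**Proposition 3.1.** *Each of the domains $D_\tau$ and $D^+$ carries exactly one solution with $v^+\le v\le v^-$.*

*Proof.* **Existence.** Intersect $D_\tau$ with $\{v^->\varepsilon\}$, and remove the part of $\overline S$ beyond the arc $\rho=1/\varepsilon$ of $M_c^+$. Take the component containing a fixed base point. These domains are bounded and simply-connected, and they exhaust $D_\tau$. Solve the uniformly elliptic problem with boundary data $\max(v^+,\varepsilon)$.

The solution lies between $v^+$ and $v^-$ by the comparison principle for nondegenerate equations. To recall its proof, let $f$ be the positive part of the difference of two solutions. Testing with $\min(f/\delta,1)$ shows that the gradient of this function tends to zero in $L^2$ as $\delta\to0$. Poincaré's inequality then gives $f=0$.

On the outer arc the data has a single maximum, because $v^+$ is a multiple of $\sin^2\vartheta$ there. By the maximum principle each regular level set is therefore one arc, along which $t$ is strictly monotone. So (I) holds, and it persists in the limit given by Lemma 2.3. The limit is non-zero because $v\ge v^+$.

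**Uniqueness.** Let $v,v'$ be two such solutions. For $|\mu|\approx R$, scaling Lemma 2.1(a) gives
$$A\lesssim\big(\operatorname{dist}(\mu,\Delta_0)+\nu R^{-1/2}\big)^{-1}.$$
With (3.1), this yields $\int_{|\mu|\approx R}|N|\lesssim R^{5/4}\log R$. Testing with a cut-off at radius $R\to\infty$ shows that the measure in Lemma 2.8 has mass zero.

Each of our domains has a simple corner, so $v\le v'$ near it. By symmetry $v=v'$ there, and hence everywhere by analyticity. ∎

*Proof of Theorem 1.1.* Let $X_\tau=X_{D_\tau}$, normalizing $t$ to agree with that of $M_c^+$ at a base point of $D^+$. By Theorem 2.7, $X_\tau$ is smooth and embedded for $0<\tau<1$, and $X_1$ has exactly one singular point, modelled on $C_{LO}$. Lemma 2.3, Lemma 2.10 and uniqueness show that the family is continuous on $(0,1]$. Allard's theorem makes this continuity smooth away from the singular point.

As $\tau\to0$, the domain splits into $D^+$ and the simple sector. On $D^+$ the limit is $v^+$, by uniqueness. On the simple sector it vanishes on the boundary and at infinity, so it is zero. By Lemma 2.10, the limit cycle is $M_c^+$ plus a translate of $\Pi_1$ meeting it over $p$. This translate is $H_s$.

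By (3.1), the rescalings $\lambda^{-3}v(\lambda^2\mu)$ tend to $v_{LO}$ as $\lambda\to\infty$, uniformly in $\tau$. Applying Lemma 2.10 at the origin shows that $\lambda^{-1}X_\tau\to C_{LO}+H_0$, again uniformly. In particular, the $X_\tau$ with $0<\tau<1$ are all diffeomorphic.

For small $\tau$, the submanifold $X_\tau$ is smoothly close to $X_0$ outside the preimage of a small disc $B$ about $p$. Over $\overline B$, its quotient is a rectangle with two opposite sides fixed by the same circle subgroup. This part of $X_\tau$ is therefore $S^1\times S^2\times[0,1]$. It replaces the tubular neighbourhoods of $Z$ in $M_c^+$ and $H_s$, so $X_\tau$ is a generalized connected sum.

The removal discs lie over $[0,p]$. In $X_\tau$ they are joined into the 2-sphere over $[0,(1-\tau)p]$. As $\tau\to1$, this sphere shrinks to one of the two points of $X_1$ over the origin. It contains two $\mathbb T$-fixed points, so by Allard's theorem it cannot shrink to the smooth one. ∎

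### 3.2. Compact coassociatives

We first construct $W$. Let $F\subset(\mathbb P^1)^3$ be the closure of $\{z_1z_2z_3=1\}$. This is a smooth del Pezzo surface of degree six, and $-K_{(\mathbb P^1)^3}=2F$. On $W'=(\mathbb P^1)^3\setminus F$, put
$$w=\frac{i\,z_1z_2z_3}{z_1z_2z_3-1},\qquad\Omega=d\log z_1\wedge d\log z_2\wedge dw .$$
The form $\Omega$ is holomorphic and nowhere zero. It is preserved by the compact group $\Gamma$ generated by the diagonal torus of $SU(3)$ and the cyclic permutations.

The surface $F$ admits a Kähler–Einstein metric, which can be chosen $\Gamma$-invariant. By [CH15, Theorem A], each Kähler class on $W'$ then contains a unique Ricci-flat metric asymptotic to the associated Calabi cone. We take a $\Gamma$-invariant class, so that the metric is $\Gamma$-invariant.

The scalar subgroup $\mathbb Z_3$ acts freely on $W'$ except at $(0,0,0)$ and $(\infty,\infty,\infty)$. Let $W$ be the crepant resolution of $W'/\mathbb Z_3$, with exceptional divisors $E_0,E_1\cong\mathbb P^2$. Modify the metric near the two orbifold points to obtain a $\Gamma$-invariant Kähler form on $W$. We can arrange that lines in $E_0,E_1$ have any sufficiently small areas $\epsilon_0,\epsilon_1$, and we take $\epsilon_1<\epsilon_0/2$.

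The Ricci potential of this form has compact support. By [CH13, Theorem 2.1(ii)], the complex Monge–Ampère equation has a unique decaying solution. This gives a complete $\Gamma$-invariant Calabi–Yau metric on $W$.

On the link of the asymptotic cone, $w$ vanishes only over the hexagon of invariant curves in $F$, and there $\mu\ne0$. Hence $(\mu,w)$ is proper. After rescaling, $W$ with the action of the quotient torus satisfies the hypotheses of §2.1.

Each $\Delta_j$ consists of the boundary of a triangle $P_j$, with $\overline P_j=\mu(E_j)$, together with three rays. By cyclic symmetry the triangles have the same centre. The weights at the two orbifold points are opposite, so $P_1=-(\epsilon_1/\epsilon_0)P_0$. In particular $\overline P_1\subset P_0$.

*Proof of Theorem 1.2.* **The pair.** Let $K_0$ be the union of $\overline P_1$ with short initial segments of the three rays of $\Delta_1$. Put $D_0=P_0\setminus K_0$ and $\ell=\ell(D_0)$. All corners of $D_0$ are simple, so $X_+=X_{D_0}$ is smooth and compact.

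Choose a vertex $o$ of $P_1$ and an adjacent edge. At its fixed point over $o$, the submanifold $X_+$ is tangent to a coordinate plane containing the direction of this edge. So for $p$ on the edge near $o$, the part of $X_+$ over $[o,p]$ is a disc, which projects diffeomorphically onto a disc in $E_1$. Let $t(p)$ be the value of $t$ on its boundary circle $Z$, and put $X_-=\{t(p)\}\times E_1$.

By Theorem 2.7, $X_+$ and $X_-$ meet exactly in $Z$, and they do so transversely. Moving $p$ to $o$ translates $X_-$ and shrinks $Z$ along these two discs. So $Z$ is locally removable.

**The family.** For $0<\tau\le1$, define $K(\tau,\lambda)$ from $\partial K_0$ in two steps. Delete the open segment between $p$ and $(1-\tau)p+\tau o$, and lengthen one of the three outer segments by $\lambda\ge0$. For $\tau=0$, only lengthen the segment, keeping the filled triangle. Let $\ell(\tau,\lambda)$ be the period of $P_0\setminus K(\tau,\lambda)$.

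By Lemma 2.3, uniqueness and (2.6), the solution and its period are continuous in $(\tau,\lambda)$. This includes $\tau=0$, where the limit equals $1$ on $P_1$ by the maximum principle.

By Proposition 2.9, $\ell(\tau,\lambda)$ is strictly increasing in $\lambda$, and $\ell(\tau,0)\le\ell$. Since $A\ge c$, the period is bounded below by a multiple of the capacity of $K(\tau,\lambda)$ in $P_0$. It therefore tends to infinity as the segment approaches $\partial P_0$. Hence there is a unique $\lambda(\tau)$ with $\ell(\tau,\lambda(\tau))=\ell$. It is continuous, and $\lambda(0)=0$.

The corresponding coassociatives $X_\tau$ all lie in $Y=(\mathbb R/\ell\mathbb Z)\times W$. For $0<\tau<1$ all corners are simple, and for $\tau=1$ there is exactly one reflex corner. By Lemma 2.10, $X_\tau\to X_++X_-$ as $\tau\to0$. The diffeomorphism type is identified as in §3.1. So $(X_\tau)$ is a blow-down family.

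**Other resolutions.** Let $X$ be a smooth compact connected coassociative close to $X_++X_-$. The two cycles are then homologous. For a generator $\xi$, the closed form $\iota_\xi\varphi$ restricts on $X$ to the self-dual form representing the normal component of $\xi$ [M98]. The integral of its square depends only on the homology class, and it vanishes on $X_\pm$. So $X$ is $\mathbb T$-invariant, and $u$ is constant on it because $du=\pm\varphi(\xi_1,\xi_2,\cdot)$.

Let $\Sigma$ be the quotient of the free part of $X$, a connected surface. If $u\ne0$, then $\Sigma$ is closed and $\int_X\omega^2=0$, which is false. So $u=0$.

By (2.1), the maps $\mu$ and $(t,v)$ satisfy first-order elliptic systems on $\Sigma$ which make them locally quasiregular. Neither is constant, so both are open and orientation-preserving. Their degrees are integers computed by integrating smooth forms over $X$, so they agree with those of $X_++X_-$. Thus $\mu$ has degree one over $P_0$, and $(t,v)$ has degree one over $\{0<v<1\}$. Both have degree zero elsewhere.

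By openness both maps are injective, and injective solutions of such systems have non-zero Jacobian. Hence $\Sigma$ is an annulus, and $X$ is the closure of the graph of a solution on $P_0\setminus K$ for a continuum $K\subset\Delta_1$.

Away from $Z$, the submanifold $X$ is smoothly close to $X_+\cup X_-$. So $K$ agrees with $\partial K_0$ away from $p$, apart from the lengths of the outer segments. Since $K$ and its complement are connected, $K$ has exactly one gap near $p$. Now widen this gap until it reaches $o$, lengthening an outer segment to keep the period fixed. As above, this deforms $X$ to a coassociative whose only singular point is modelled on $C_{LO}$. ∎

## References

[A72] W. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[B26] M. Beard, *On $U(1)^2$-invariant Cayley 4-folds in $\mathbb R^8$*, arXiv:2611.21522.

[CH13] R. Conlon and H.-J. Hein, *Asymptotically conical Calabi–Yau manifolds, I*, Duke Math. J. 162 (2013).

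[CH15] R. Conlon and H.-J. Hein, *Asymptotically conical Calabi–Yau metrics on quasi-projective varieties*, Geom. Funct. Anal. 25 (2015).

[G24] D. Galt, *An invariant for transverse coassociative 4-folds*, arXiv preprint (2024).

[HL82] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982).

[J05] D. Joyce, *$U(1)$-invariant special Lagrangian 3-folds I–III*, Adv. Math. 192 (2005).

[L07] J. Lotay, *Calibrated submanifolds of $\mathbb R^7$ and $\mathbb R^8$ with symmetries*, Q. J. Math. 58 (2007).

[L09] J. Lotay, *Desingularization of coassociative 4-folds with conical singularities*, Geom. Funct. Anal. 18 (2009).

[L12] J. Lotay, *Stability of coassociative conical singularities*, Comm. Anal. Geom. 20 (2012).

[Li06] R. Lipshitz, *A cylindrical reformulation of Heegaard Floer homology*, Geom. Topol. 10 (2006).

[LK17] J. Lotay, *Invariant coassociative 4-folds via gluing*, lecture on joint work with N. Kapouleas (2017), as described in [G24].

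[LO77] H. B. Lawson and R. Osserman, *Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system*, Acta Math. 139 (1977).

[M98] R. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998).

[MS12] T. B. Madsen and A. Swann, *Multi-moment maps*, Adv. Math. 229 (2012).

[MS19] T. B. Madsen and A. Swann, *Toric geometry of $G_2$-manifolds*, Geom. Topol. 23 (2019).

[Z04] I. Zharkov, *Limiting behavior of local Calabi–Yau metrics*, Adv. Theor. Math. Phys. 8 (2004).
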